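\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{setspace}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\A}{\mathrm{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\Pr}{\operatorname{P}}

\title{An elementary proof of exponential tail decay for stopped L\'evy processes with Markov modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

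\begin{abstract}
This article gives a short proof of the theorem of Beare, Seo and Toda that a light-tailed Markov-modulated L\'evy process, stopped at a state-dependent Poisson rate, has exponential tails. The upper bound comes from the maximal inequality for a nonnegative martingale, and the lower bound from a comparison with the function $x+x^p$. The same comparison yields convergence of the rescaled tail probabilities under a non-lattice condition. No complex analysis, Tauberian theorem or renewal theorem is used. An application sharpens the known tail estimates in a model of the distribution of wealth.
\end{abstract}

\onehalfspacing

\section{Introduction}\label{sec:intro}

This article supplies an elementary derivation of the rate at which $\Pr(W_T>w)$ decays, where $W$ is a L\'evy process modulated by a finite Markov chain and $T$ arrives at a rate that depends on the state of the chain. The answer is due to \citet{BST}. If $\alpha>0$ is a root of the spectral abscissa of a matrix $\A(s)$ built from the parameters of the model, then $\e^{\alpha w}\Pr(W_T>w)$ is bounded away from zero and infinity for large $w$, and under a non-lattice condition it converges. Both statements are proved here with no added assumptions. Beyond basic probability, the only results taken as given are the Perron--Frobenius theorem and the maximal inequality for nonnegative martingales.

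The problem goes back to \citet{Reed}, who explained power laws in size distributions by stopping a geometric Brownian motion at an exponential time. \citet{BT} treat Markov-modulated growth in discrete time. The continuous-time proof of \citet{BST} takes place in the complex plane.\footnote{Comparisons in this article refer to the 2020 preprint. A journal version appeared in 2022 and a corrigendum in 2025; I have not consulted these.} It computes the Laplace transform of $W_T$ and continues it meromorphically. It then locates a simple pole at $\alpha$, using the convexity theorem of \citet{Nussbaum} and results on inverses of holomorphic matrix functions, and concludes with the Tauberian theorem of \citet{Nakagawa}. \citet{Seo} uses the same method for other stopping rules. The other established approach to problems of this kind is Markov renewal theory; see \citet{Miyazawa} for hitting probabilities and \citet{AB} for Markov-modulated Ornstein--Uhlenbeck processes. In either approach a substantial limit theorem has to be imported, and its hypotheses verified.

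Here the place of that limit theorem is taken by Lemma \ref{lem:compare}, whose proof occupies two paragraphs. It says that a lower bound on $\e^{\alpha w}\Pr(W_T>w)$ that holds, from every initial state, on one sufficiently long interval persists for all larger $w$, with an arbitrarily small proportional loss. Applied to a trivial bound, the lemma shows that the limit inferior is positive. Applied near points where the limit superior is approached, it shows that the limit exists.

Several ingredients are borrowed. The upper bound is the martingale proof of Lundberg's inequality, as in \citet{Kingman}. The closest precedent I know for the lower bound is \citet{DW}, who bound the maximum of a heavy-tailed random walk by means of a truncated test function that is a submartingale far from the boundary. Correcting one exponential by another that decays faster is a familiar device in the theory of travelling waves \citep{Diekmann}. The idea of following a sequence along which the limit superior is attained comes from the proof of the renewal theorem by \citet{EFP}, and Lemma \ref{lem:dense} adapts a standard fact from \citet[Section V.4a]{Feller}. The contribution of this article is Lemma \ref{lem:compare} and the deduction of both theorems from it.

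Section \ref{sec:prelim} sets out the model, Section \ref{sec:results} states the results, and Section \ref{sec:application} applies them to the distribution of wealth. Appendix \ref{app:classical} records the two classical theorems that are needed, and Appendices \ref{app:prelim} and \ref{app:results} give the proofs.

\section{Preliminaries}\label{sec:prelim}

The model and notation are those of \citet{BST}, except that all transforms have real arguments.

\subsection{Markov-modulated L\'evy processes}

Let $J=(J_t)_{t\ge0}$ be a Markov chain on $\{1,\dots,N\}$ with generator $\Pi=(\pi_{nn'})$ and initial distribution $\varpi$. Given $J$, the process $W=(W_t)_{t\ge0}$ starts at zero and has independent increments. While $J$ is in state $n$, it moves as a L\'evy process whose increment over a time $t$ has moment generating function (MGF) $\e^{t\psi_n(s)}$. When $J$ passes from $n$ to $n'$, it makes an independent jump with MGF $\upsilon_{nn'}(s)$; by convention $\upsilon_{nn'}=1$ if $\pi_{nn'}=0$. Paths are right continuous with left limits. Let $\I$ be the interval of real $s$ at which every $\psi_n(s)$ and $\upsilon_{nn'}(s)$ is finite. Probability and expectation for the model started at $J_0=n$ are written $\Pr_n$ and $\E_n$, and $\E_n(X;F)$ means $\E_n(X1_F)$.

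\subsection{Stopping at a state-dependent rate}

Fix rates $\phi_1,\dots,\phi_N\ge0$. Given $J$, the time $T$ is independent of $W$ and satisfies $\Pr(T>t\mid J)=\exp(-\int_0^t\phi_{J_u}\diff u)$. Three consequences of this description will be used.

The first is the Markov property at a fixed time $t$. Given the history up to $t$, on the event $\{J_t=n,\,t<T\}$, the process $(W_{t+u}-W_t,J_{t+u})_{u\ge0}$ and the time $T-t$ are jointly distributed as $(W,J)$ and $T$ are under $\Pr_n$.

Second, given $(W,J)$, the time $T$ has a density on $(0,\infty)$. Since $W$ has countably many jumps, it is almost surely continuous at $T$ when $T$ is finite. Integrating against the density gives, for measurable $g\ge0$,
\begin{equation}\label{eq:density}
\E_n(g(W_T);T\le t)=\int_0^t\E_n(\phi_{J_u}g(W_u);u<T)\diff u.
\end{equation}

Third, suppose that $\Pr(T<\infty)=1$ and that $\Pi$ is irreducible. Then some $\phi_n$ is positive, and from any initial state the chain has a positive chance of reaching that state before time one. Hence
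\begin{equation}\label{eq:rho}
\rho:=\max_n\Pr_n(T>1)<1.
\end{equation}
In particular $\Pr_n(T>k)\le\rho^k$ for integers $k\ge0$, so $T$ is finite under every $\Pr_n$.

For $s\in\I$, let $\A(s)$ be the $N\times N$ matrix with entries
\[
\A_{nn}(s)=\psi_n(s)+\pi_{nn}-\phi_n,\qquad \A_{nn'}(s)=\pi_{nn'}\upsilon_{nn'}(s)\quad(n\ne n').
\]
Its spectral abscissa $\zeta(\A(s))$ is the largest real part of an eigenvalue. The role of this matrix is explained by a textbook formula \citep[ch.~XI]{Asmussen}, whose short proof is recalled in Appendix \ref{app:prelim}.

\begin{prop}\label{prop:mgf}
For $s\in\I$ and $t\ge0$, the $(n,n')$-entry of $\exp(t\A(s))$ is $\E_n(\e^{sW_t};J_t=n',\,t<T)$.
\end{prop}

\section{Results}\label{sec:results}

The first result is the main theorem of \citet{BST}. Proofs for this section are collected in Appendix \ref{app:results}.

\begin{thm}\label{thm:bounds}
Let $\Pi$ be irreducible and let $\Pr(T<\infty)=1$. If $\alpha>0$ lies in the interior of $\I$ and $\zeta(\A(\alpha))=0$, then
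\begin{equation}\label{eq:up}
0<\liminf_{w\to\infty}\e^{\alpha w}\Pr(W_T>w)\le\limsup_{w\to\infty}\e^{\alpha w}\Pr(W_T>w)<\infty.
\end{equation}
If $-\beta<0$ lies in the interior of $\I$ and $\zeta(\A(-\beta))=0$, then
\begin{equation}\label{eq:low}
0<\liminf_{w\to\infty}\e^{\beta w}\Pr(W_T<-w)\le\limsup_{w\to\infty}\e^{\beta w}\Pr(W_T<-w)<\infty.
\end{equation}
\end{thm}

\begin{rem}
The root $\alpha$ provides a nonnegative martingale $M$ that starts at one, is comparable to $\e^{\alpha W_t}$ before $T$, and vanishes from $T$ onward. Multiplication by $M_1$ preserves the function $x$ on average. Because $M_1$ is not constant, it increases $x^p$ by a fixed factor when $p>1$. Cutting off $x+x^p$ at $x=1$ costs only $o(x^p)$ as $x\downarrow0$, which is less than this gain. The result is a bounded function that behaves like $x$ near zero and increases on average there. Comparison with it gives the lower bound.
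\end{rem}

Whether the limits inferior and superior agree depends on the values that $W$ can take. Let $S_{nn'}$ be the set of real $a$ such that, for every $\varepsilon>0$,
\[
\Pr_n(|W_t-a|<\varepsilon,\,J_t=n')>0\quad\text{for some }t\ge0.
\]
Adding the requirement $t<T$ does not change this set, since $\Pr(T>t\mid W,J)>0$. A lattice is a set of the form $a+b\Z$ with $b>0$, and a distribution is non-lattice if no lattice contains its support.

\begin{thm}\label{thm:limit}
In the setting of Theorem \ref{thm:bounds}, suppose that at least one of the sets $S_{nn'}$ is not contained in a lattice. Then the limits inferior and superior coincide in \eqref{eq:up}, and likewise in \eqref{eq:low}. The supposition holds in each of the following cases.
\begin{enumerate}
\item[\upshape(i)] For some $n$, the distribution with MGF $\exp\psi_n$ is non-lattice.
\item[\upshape(ii)] For some $n,n'$ with $\pi_{nn'}>0$, the distribution with MGF $\upsilon_{nn'}$ is non-lattice.
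\item[\upshape(iii)] For some $n$, $\psi_n(s)=\mu s$ with $\mu\ne0$.
\end{enumerate}
\end{thm}

Cases (i) and (ii) make up the second theorem of \citet{BST}.

\begin{rem}
The condition on the sets $S_{nn'}$ is a form of the non-arithmetic condition of Markov renewal theory, and it is necessary. If it fails, then by \eqref{eq:density} the variable $W_T$ lies almost surely in a finite union of lattices. Such a union misses intervals of a fixed length arbitrarily far to the right. Across each of them $\Pr(W_T>w)$ is constant while $\e^{\alpha w}$ grows by a fixed factor, so the product cannot have a positive finite limit.
\end{rem}

Once the limit is known to exist, it is easily evaluated. Let $h$ and $v$ be positive vectors with $\A(\alpha)h=0$ and $v^\top\A(\alpha)=0$, which exist by Theorem \ref{thm:PF}, and write $\phi=(\phi_1,\dots,\phi_N)^\top$.

\begin{prop}\label{prop:constant}
Under the conditions of Theorem \ref{thm:limit} for the upper tail,
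\begin{equation}\label{eq:constant}
\lim_{w\to\infty}\e^{\alpha w}\Pr(W_T>w)=\frac{(\varpi^\top h)(v^\top\phi)}{\alpha\,v^\top\A'(\alpha)h}.
\end{equation}
\end{prop}

\begin{exmp}
(Brownian motion with drift.) Let $N=1$, $\phi_1>0$ and $\psi_1(s)=\mu s+\frac12\sigma^2s^2$ with $\sigma^2>0$. Then $\A(s)=\frac12\sigma^2(s-\alpha)(s+\beta)$ and $\phi_1=\frac12\sigma^2\alpha\beta$. The limit in \eqref{eq:constant} is $\beta/(\alpha+\beta)$, in agreement with the exact distribution found by \citet{Reed}.
\end{exmp}

\section{Application to the distribution of wealth}\label{sec:application}

\citet[Section 4]{BST} study an economy whose agents have constant absolute risk aversion, receive an income driven by an irreducible chain $J$, and die at a constant positive rate. They show that optimal wealth moves linearly, with a slope $\mu_n$ determined by the current state, so that stationary wealth is distributed as $W_T$ with $\psi_n(s)=\mu_ns$ and no jumps. They also show that, in general equilibrium with nonconstant income, the slopes take both signs and the roots $\alpha$ and $-\beta$ exist. They conclude that \eqref{eq:up} and \eqref{eq:low} hold.

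Conditions (i) and (ii) of Theorem \ref{thm:limit} fail in this economy, because every distribution they mention is a point mass. Condition (iii) holds, which gives the following refinement.

\begin{prop}
In the economy just described, if the slopes $\mu_n$ take both signs, then $\e^{\alpha w}\Pr(W_T>w)$ and $\e^{\beta w}\Pr(W_T<-w)$ converge to positive finite limits. The first limit is given by \eqref{eq:constant} with $\A'(\alpha)=\operatorname{diag}(\mu_1,\dots,\mu_N)$.
\end{prop}

\appendix

\section{Mathematical appendix}

\subsection{Two classical theorems}\label{app:classical}

\begin{thm}[Perron--Frobenius]\label{thm:PF}
If a real square matrix $A$ is irreducible and has nonnegative off-diagonal entries, then $\zeta(A)$ is an eigenvalue of $A$, with left and right eigenvectors whose entries are all positive.
\end{thm}

This is Theorem 8.4.4 of \citet{HJ}, applied to $A$ plus a large multiple of the identity.

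\begin{thm}[Maximal inequality]\label{thm:max}
If $M$ is a nonnegative right continuous martingale with $M_0=1$, then $\Pr(\sup_tM_t>1/x)\le x$ for every $x>0$.
\end{thm}

This inequality is due to Ville and Doob; see \citet[ch.~II, \S1]{RY}.

\subsection{Proof of the result in Section \ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition \ref{prop:mgf}]
Split $\A(s)=D+B$ into its diagonal and off-diagonal parts. A stay of length $u$ in state $n$, with no transition and no stopping, contributes a factor $\e^{uD_{nn}}$ to the expectation. A transition from $n$ to $n'$ during $\mathrm{d}u$ contributes $B_{nn'}\diff u$. Paths with exactly $k$ transitions therefore contribute the matrix
\[
\int_{0<t_1<\dots<t_k<t}\e^{t_1D}B\e^{(t_2-t_1)D}B\cdots B\e^{(t-t_k)D}\diff t_1\cdots\diff t_k.
\]
The sum over $k\ge0$ is the series for $\e^{t(D+B)}$ obtained by iterating the variation of constants formula.
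\end{proof}

\subsection{Proofs of results in Section \ref{sec:results}}\label{app:results}

Only the upper tail needs attention, because $-W$ is a process of the same kind with matrix $\A(-s)$. The matrix $\A(\alpha)$ inherits irreducibility from $\Pi$, so Theorem \ref{thm:PF} gives a vector $h$ with $\A(\alpha)h=0$ and $\min_nh_n=1$. Under $\Pr_n$, put
\[
M_t=\e^{\alpha W_t}\frac{h_{J_t}}{h_n}1(t<T).
\]
Since $\exp(t\A(\alpha))h=h$, Proposition \ref{prop:mgf} gives $\E_nM_t=1$ for all $n$ and $t$. By the Markov property, $M$ is a martingale. For $x\ge0$, put
\[
H_n(x)=\Pr_n(x\e^{\alpha W_T}>h_n).
\]
Each $H_n$ is nondecreasing, with $H_n(0)=0$ and $H_n(x)\to1$ as $x\to\infty$. As
\begin{equation}\label{eq:translate}
\Pr(W_T>w)=\sum_n\varpi_nH_n(h_n\e^{-\alpha w}),
\end{equation}
the task is to describe $H_n(x)/x$ as $x\downarrow0$. On the event $\{t<T\}$, the inequality $x\e^{\alpha W_T}>h_n$ is the same as $xM_t\e^{\alpha(W_T-W_t)}>h_{J_t}$. The Markov property therefore gives
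\begin{equation}\label{eq:recursion}
H_n(x)=\Pr_n(x\e^{\alpha W_T}>h_n,\,T\le t)+\E_nH_{J_t}(xM_t).
\end{equation}

\begin{lem}\label{lem:compare}
For every $\eta>0$ there is a $\delta\in(0,1)$ with the following property. If $b,c>0$ and $H_n(x)\ge cx$ for all $n$ and all $x\in[\delta b,b]$, then $H_n(x)\ge cx/(1+\eta)$ for all $n$ and all $x\in[0,b]$.
\end{lem}

\begin{proof}
Choose $p>1$ with $p\alpha\in\I$, so that $\E_nM_1^p<\infty$ by Proposition \ref{prop:mgf}. The variable $M_1$ has mean one and, by \eqref{eq:rho}, vanishes with positive probability. Hence $\E_nM_1^p>1$ by Jensen's inequality, and we may choose $\delta\in(0,1)$ so small that
\[
(1+\eta)\E_n(M_1^p;M_1>1/\delta)\le\eta(\E_nM_1^p-1)\quad\text{for all }n.
\]
Let $f(x)=(x+\eta x^p)1(x\le1)$. Since $x+\eta x^p\le(1+\eta)x^p$ for $x>1$, we have, for $0\le x\le\delta$,
\begin{equation}\label{eq:sub}
\E_nf(xM_1)\ge x+\eta x^p\E_nM_1^p-(1+\eta)x^p\E_n(M_1^p;M_1>1/\delta)\ge f(x).
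\end{equation}

Now set
\[
u_n(x)=\frac{cb}{1+\eta}f(x)-H_n(bx),\qquad d=\max_n\sup_{x\ge0}u_n(x).
\]
Then $0\le d<\infty$, because $u_n(0)=0$ and $f$ is bounded. For $x\ge\delta$ we have $u_n(x)\le0$: on $[\delta,1]$ this follows from the hypothesis and $f(x)\le(1+\eta)x$, and beyond $1$ the function $f$ vanishes. For $x<\delta$, \eqref{eq:sub} and \eqref{eq:recursion} with $t=1$ give
\[
u_n(x)\le\E_nu_{J_1}(xM_1)\le d\Pr_n(T>1)\le\rho d,
\]
because $M_1=0$ when $T\le1$. Thus $d\le\rho d$, and so $d=0$. As $f(x)\ge x$ on $[0,1]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Recall that $W$ is continuous at $T$. If $x\e^{\alpha W_T}>h_n$, then $xM_t>h_{J_t}\ge1$ for $t$ slightly less than $T$. Theorem \ref{thm:max} therefore gives
\begin{equation}\label{eq:upper}
H_n(x)\le x.
\end{equation}
Next take $\delta$ from Lemma \ref{lem:compare} with $\eta=1$, and choose $b$ so large that $H_n(\delta b)\ge1/2$ for all $n$. Then $H_n(x)\ge x/(2b)$ on $[\delta b,b]$, and the lemma gives $H_n(x)\ge x/(4b)$ on $[0,b]$. By \eqref{eq:translate}, for all large $w$,
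\[
\frac{\varpi^\top h}{4b}\le\e^{\alpha w}\Pr(W_T>w)\le\varpi^\top h.\qedhere
\]
\end{proof}

The non-lattice condition enters Theorem \ref{thm:limit} only through the next lemma.

\begin{lem}\label{lem:dense}
Suppose that one of the sets $S_{nn'}$ is not contained in a lattice. Then for all states $m,n$ and every $\varepsilon>0$, the set $S_{mn}$ meets $(w,w+\varepsilon)$ for all sufficiently large $w$.
\end{lem}

\begin{proof}
The sets are nonempty by irreducibility, and $S_{lm}+S_{mn}\subset S_{ln}$ by the Markov property. Each therefore contains a translate of every other, and it suffices to treat $S=S_{11}$. This set contains zero, is closed under addition, and lies in no lattice. Since $\E_1M_t=1$ while $\Pr_1(t<T)\to0$, no constant bounds all the $M_t$ almost surely. So some $S_{1n}$, and hence $S$, is unbounded above.

The group $S-S$ lies in no lattice, so it is dense in $\R$. Choose $a,a'\in S$ with $0<a'-a<\varepsilon$. After adding a large element of $S$ to both, we may assume $a>0$. The points $ja'+(k-j)a$, for $j=0,\dots,k$, belong to $S$ and run from $ka$ to $ka'$ in steps shorter than $\varepsilon$. For large $k$ we have $ka'\ge(k+1)a$, so these stretches cover a half-line.
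\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $L=\max_n\limsup_{x\downarrow0}H_n(x)/x$, which is positive and finite by the proof of Theorem \ref{thm:bounds}. Choose a state $m$ and a sequence $x_k\downarrow0$ with $H_m(x_k)/x_k\to L$. Fix $\theta>1$. We first show that there is a $y_0>0$ such that
\begin{equation}\label{eq:spread}
\liminf_{k\to\infty}H_n(\theta yx_k)/x_k\ge Ly\quad\text{for all $n$ and all }y\ge y_0.
\end{equation}

Under $\Pr_m$ we have $\log M_t=\alpha W_t+\log(h_n/h_m)$ on $\{J_t=n,\,t<T\}$. By Lemma \ref{lem:dense}, there is a $y_0$ such that, given $n$ and $y\ge y_0$, the event
\[
F=\{J_t=n,\ y<M_t<\theta y\}
\]
has positive probability for some $t$. Use this $t$ in \eqref{eq:recursion}, with initial state $m$ and $x=x_k$, and divide by $x_k$. The first term on the right is then at most $\E_m(\e^{\alpha W_T};x_k\e^{\alpha W_T}>1,\,T\le t)$. It tends to zero, because $\E_m(\e^{\alpha W_T};T\le t)$ is finite by \eqref{eq:density} and Proposition \ref{prop:mgf}. Hence
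\[
\E_mZ_k\to L,\quad\text{where }Z_k=H_{J_t}(x_kM_t)/x_k.
\]
We have $0\le Z_k\le M_t$ by \eqref{eq:upper}, and $\limsup_kZ_k\le LM_t$ by the definition of $L$. Fatou's lemma gives $\limsup_k\E_m(Z_k;F^c)\le L\E_m(M_t;F^c)$. Since $\E_mM_t=1$, it follows that
\[
\liminf_{k\to\infty}\E_m(Z_k;F)\ge L\E_m(M_t;F)\ge Ly\Pr_m(F).
\]
On $F$ we have $Z_k\le H_n(\theta yx_k)/x_k$, and \eqref{eq:spread} follows.

Now take $\delta$ from Lemma \ref{lem:compare} with $1+\eta=\theta$, and an integer $K$ with $\theta^K\ge1/\delta$. Apply \eqref{eq:spread} to the finitely many points $y=\theta^jy_0$, $0\le j\le K$. For one sufficiently large $k$, the numbers $z_j=\theta^jy_0x_k$ then satisfy $H_n(z_{j+1})\ge Lz_j/\theta$ for all $n$ and $0\le j\le K$. By monotonicity, $H_n(x)\ge Lx/\theta^3$ on each interval $[z_{j+1},z_{j+2}]$, and these intervals cover $[z_1,z_1/\delta]$. Lemma \ref{lem:compare} gives $H_n(x)\ge Lx/\theta^4$ for all $x\le z_1/\delta$. As $\theta>1$ was arbitrary, $H_n(x)/x\to L$ for every $n$. By \eqref{eq:translate}, $\e^{\alpha w}\Pr(W_T>w)\to L\varpi^\top h$.

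It remains to check the three cases. The chain stays in its initial state $n$ throughout $[0,t]$ with positive probability, so $S_{nn}$ contains the support of the distribution with MGF $\e^{t\psi_n}$ for every $t$. This settles (i) and (iii). In case (ii), with positive probability the only transition in $[0,1]$ is from $n$ to $n'$. On that event $W_1$ is the sum of the corresponding jump and an independent variable, so $S_{nn'}$ contains a translate of the support of the jump.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
For $0<s<\alpha$, let $q(s)$ be the vector with entries
\[
q_n(s)=\E_n\e^{sW_T}=\int_{-\infty}^\infty s\e^{sw}\Pr_n(W_T>w)\diff w.
\]
The preceding proof shows that $\e^{\alpha w}\Pr_n(W_T>w)\to Lh_n$. So $q(s)$ is finite, and $(\alpha-s)q(s)\to\alpha Lh$ as $s\uparrow\alpha$.

By \eqref{eq:density} and Proposition \ref{prop:mgf}, $q(s)=\int_0^\infty\e^{u\A(s)}\phi\diff u$. Let $t\to\infty$ in the identity $\A(s)\int_0^t\e^{u\A(s)}\phi\diff u=\e^{t\A(s)}\phi-\phi$. The vector $\e^{t\A(s)}\phi$ must converge, and since it is integrable its limit is zero. Thus $\A(s)q(s)=-\phi$, and
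\[
v^\top\phi=v^\top\frac{\A(\alpha)-\A(s)}{\alpha-s}(\alpha-s)q(s)\to\alpha L\,v^\top\A'(\alpha)h\quad\text{as }s\uparrow\alpha.
\]
The left side is positive. Solving for $L$ and multiplying by $\varpi^\top h$ gives \eqref{eq:constant}.
\end{proof}

\end{document}
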